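\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem*{problem}{Problem}
\newcommand{\qn}{\operatorname{qn}}
\newcommand{\ld}{{\uparrow}}
\newcommand{\st}{{\downarrow}}

\title{Tight Bounds and Solver-Free Schedules for State Preparation on Zoned Neutral Atom Quantum Computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Error-corrected quantum computations begin by preparing encoded states.
On zoned neutral atom architectures, this requires a schedule of Rydberg beams and slow trap transfers that keeps idle qubits shielded.
Stade et al.\ minimize such schedules with an SMT solver, which fails to establish optimality at 15~qubits.
This work gives a randomized polynomial-time construction for any set of CZ-gates.
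For \(n\) qubits with at most \(\Delta\) gates each and any fixed \(\varepsilon>0\), it uses at most \((1+\varepsilon)\Delta+1\) beams and \(O(\Delta\log(2n/\Delta))\) transfer stages.
For \(\Delta\ge5\) and almost all inputs, no device and no other Clifford circuit can save more than a constant factor in schedule length.
For bounded \(\Delta\), the optimum of every single input is determined, up to a constant factor, by its queue number.
Finally, for the 15-qubit Hamming and tetrahedral codes on the bottom-storage device of Stade et al., we reduce the transfer stages from four to three and prove that the resulting schedule is minimal.
\end{abstract}

\section{Introduction}

Large quantum computations will rely on \emph{Quantum Error Correction}~(QEC), which spreads each logical qubit over many physical qubits.
Before a computation starts, these qubits have to be entangled into a valid code state.
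This step is called \emph{state preparation}.

\emph{Zoned neutral atom architectures} are well suited to this task~\cite{bluvstein}.
Atoms can be moved to their gate partners, and idle atoms can wait in a zone that the entangling beam does not reach.
However, atoms that move together cannot overtake each other.
Changing their order requires transfers between traps, which take far longer than gates.

Stade et al.~\cite{stade} formalized the resulting scheduling problem and passed it to a \emph{Satisfiability Modulo Theories}~(SMT) solver.
They obtained minimal shielded schedules for codes with up to nine qubits.
For 15 and 17 qubits, optimality remained open after a timeout of 320~hours.
Their method also gives no indication of how the optimum grows with the code.

In this work, we keep their model and objective but replace the search by explicit constructions and lower bounds. We obtain
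\begin{enumerate}
\item a polynomial-time scheduler with a guaranteed length for every set of CZ-gates (Theorem~\ref{thm:upper}),
\item lower bounds that match our constructions up to constant factors and hold on devices of any size (Theorem~\ref{thm:lower}), and
\item a provably minimal schedule for both 15-qubit benchmarks of~\cite{stade}, which is shorter than the solver's result on the same bottom-storage device (Theorem~\ref{thm:fifteen}).
\end{enumerate}

\section{Background}

This section recalls (1)~how state preparation reduces to a graph and (2)~the architecture model. Logarithms are binary unless stated otherwise.

\subsection{State Preparation and Graph States}

The \emph{graph state} of a graph \(G\) is obtained by initializing one qubit per vertex in \(|+\rangle\) and applying a CZ-gate along every edge, in any order.
Distinct graphs give distinct states.
Every stabilizer state is a graph state up to single-qubit Clifford gates~\cite{vandennest}, and those gates need no shuttling.
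Throughout, \(G\) has \(n\) vertices and maximum degree \(\Delta\ge1\).

\begin{example}\label{ex:g15}
For both the \(\llbracket15,7,3\rrbracket\) Hamming code and the \(\llbracket15,1,3\rrbracket\) tetrahedral code, \(|0\rangle_L\) is the uniform superposition over the \([15,4]\) simplex code.
In any generator matrix \([\,I\mid P\,]\) of this code, the columns of \(P\) are the eleven vectors of weight at least two.
Hence, up to relabeling, \(P\) defines a unique bipartite graph \(G_{15}\).
It has four \emph{pivots} \(A,B,C,D\) and eleven \emph{targets} \(ab,ac,\dots,abcd\), each adjacent to the pivots in its name.
It has 28 edges and \(\Delta=7\).
Hadamard gates on the targets turn its graph state into \(|0\rangle_L\).
\end{example}

\subsection{Zoned Neutral Atom Architecture}

We use the model of~\cite{stade}.
The device is a grid of \emph{sites} \((x,y)\), and each row of sites belongs to an entangling zone or a storage zone.
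Within its site, an atom has integer offsets \(|h|\le H\) and \(|v|\le V\), where \(H,V\ge1\) are constants.
Its \emph{horizontal coordinate} \((x,h)\) and its \emph{vertical coordinate} \((y,v)\) are each ordered lexicographically.

An atom is either \emph{static}, held by a \emph{Spatial Light Modulator}, or \emph{mobile}, held by an \emph{Acousto-Optic Deflector}~(AOD).
Mobile atoms with the same horizontal (vertical) coordinate form an AOD column (row).
A schedule lists the configuration at the start of every stage. The first configuration may be chosen freely.

\medskip\noindent
\fbox{\parbox{0.95\linewidth}{\small
\textbf{C1 (Traps).} Atoms have distinct positions, and static atoms have zero offsets. The numbers of AOD columns and rows stay within the limits of the device.

\smallskip
\textbf{C2 (Shuttling).} An atom that is static in stage \(t+1\) has the same position in stage \(t\). Two atoms that are mobile in stage \(t+1\) compare alike (\(<\), \(=\), or \(>\)) in stages \(t\) and \(t+1\), in each coordinate.

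\smallskip
\textbf{C3 (Execution stage).} No atom changes its trap type. Every atom in an entangling zone shares its site with exactly one \emph{partner}, and their offsets differ by at most one in each direction. A Rydberg beam applies a CZ-gate to each such pair.

\smallskip
\textbf{C4 (Transfer stage).} The atoms that become static (are \emph{stored}) form a union of AOD columns and rows of stage \(t\). Those that become mobile (are \emph{loaded}) form such a union in stage \(t+1\).
}}
\medskip

Atoms that take part in a gate are \emph{active}. By C3, all other atoms are shielded.
The formulas printed in~\cite{stade} do not spell out that a site holds only one active pair.
We require it because atoms in one site are only a few micrometers apart and would interact.

\begin{example}\label{ex:cycle}
Let \(s\) be static, and let \(u,v,w\) lie in this order in one AOD row.
One beam executes \(\{s,u\}\) and \(\{v,w\}\).
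After a shift to the left, a second beam executes \(\{u,v\}\) and \(\{s,w\}\).
A static atom thus closes a cycle without any transfer, as it also does in the Steane code example of~\cite{stade}.
\end{example}

\section{Considered Problem}\label{sec:problem}

Let \(R\) and \(T\) count the execution and transfer stages of a schedule.
Each beam executes a matching, so \(R\ge\Delta\).
Conversely, \(\Delta+1\) matchings cover any graph (Vizing) and \(\Delta\) cover any bipartite graph (K\H{o}nig), and both covers can be computed in polynomial time~\cite{schrijver}.
Tan et al.~\cite{enola} brought this into neutral atom compilation.
The difficulty therefore lies in \(T\).

Scalable compilers for zoned architectures~\cite{zac,ids} reduce the rearrangement cost heuristically.
Gentil et al.~\cite{gentil} bound the number of individual atom relocations in a circuit whose layers are already fixed, which is a different quantity from the number of parallel stages.
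For a fixed placement, Dong et al.~\cite{dong} split the gates between two rows into the fewest order-preserving groups and execute the groups one by one.

The closest guarantees come from routing.
Xu et al.~\cite{xu} realize any permutation of a row of atoms in \(O(\log n)\) steps, and Constantinides et al.~\cite{constantinides} show that some permutations need that many.
Combined with an edge coloring, this gives \(T=O(\Delta\log n)\).
However, the lower bound concerns a prescribed permutation.
In state preparation, the placement and the matchings can be chosen freely, so it does not apply to the following problem.

\begin{problem}
Given \(G\), find a schedule satisfying C1--C4 that executes each edge of \(G\) once, executes no other gate, and minimizes \(S=R+T\).
\end{problem}

\section{Proposed Solution}

The main idea is to choose the matchings according to their routing cost.
We measure this cost with queue layouts~\cite{heath}.
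Number the vertices \(0,\dots,n-1\).
Two edges \(\{i,j\}\) and \(\{i',j'\}\) are \emph{nested} if \(i<i'<j'<j\), and a \emph{queue} is a set of edges without a nested pair.
A \emph{\(k\)-queue layout} is a numbering together with a partition of the edges into \(k\) queues.
The \emph{queue number} \(\qn(G)\) is the least such \(k\).

Our constructions run on the \emph{row device}.
It is \(n\) sites wide and has two storage rows \(y=0,1\), one entangling row \(y=2\), \(n\) AOD columns, and one AOD row.

\begin{theorem}\label{thm:upper}
The following holds on the row device.
\begin{enumerate}
\item[(a)] Given a \(k\)-queue layout of \(G\), one can compute in polynomial time a schedule with \(R\le\Delta+1\) (\(R=\Delta\) if \(G\) is bipartite) and
\[T\le R\,\bigl(8\lceil\log(k+1)\rceil+1\bigr).\]
\item[(b)] Given any \(G\) and \(0<\varepsilon\le1\), one can compute in expected polynomial time a schedule with
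\[R\le(1+\varepsilon)\Delta+1,\qquad T=O\Bigl(\Delta\log\frac{2n}{\varepsilon\Delta}\Bigr).\]
\end{enumerate}
\end{theorem}

The following sections describe how one matching is executed, how the matchings are selected, and why the result is optimal.

\subsection{Executing a Matching}

In the \emph{home configuration}, atom \(i\) rests at site \((i,0)\).
A \emph{move} takes a set of atoms from one storage row and carries them, in unchanged order, to free sites of one storage row.
The reverse of a move is again a move.

A sequence of moves costs one transfer stage per move.
This stage starts with the atoms of the previous move at their destinations.
It stores those that the new move does not use, loads the missing ones, and shuttles.
If the two moves share an atom, the first ends in the row in which the second begins, so one AOD row suffices.
Every mobile atom has a column of its own, which ensures C4.

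The next lemma adapts the shuffle-based routing of~\cite{xu} so that its cost depends on the number of queues instead of on \(n\).

\begin{lemma}\label{lem:matching}
A matching that is a union of \(k\) queues can be executed with one beam and \(8\lceil\log(k+1)\rceil+1\) moves, starting and ending in the home configuration.
\end{lemma}

\begin{proof}
Take the queues to be disjoint.
Give label \(\ell\in\{1,\dots,k\}\) to the larger endpoints of the edges in the \(\ell\)-th queue, and label \(0\) to all other atoms.
Define the \emph{paired order} by listing the atoms with label \(0\) in increasing order and inserting every other atom directly after its partner.
Disjoint edges \(\{i<j\}\) and \(\{i'<j'\}\) of one queue satisfy \(i<i'\) exactly if \(j<j'\).
Hence, atoms with equal labels appear in the same relative order at home and in the paired order.

Two moves stably sort a full row by one bit of the labels.
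The atoms with bit \(0\) go to the left end of the other storage row, and those with bit \(1\) fill its remaining sites.
Radix sort thus stably sorts by label in \(m=2\lceil\log(k+1)\rceil\) moves.
It leads to the same configuration from the home order as from the paired order.
Running the first sort forwards and the second backwards produces the paired order in \(2m\) moves.

One further move lifts all matched atoms, brings the \(i\)-th pair to site \((i,2)\) with horizontal offsets \(0\) and \(1\), and returns them after the beam.
The return trip is part of the execution stage, and unmatched atoms stay in storage.
Another \(2m\) moves restore the home configuration.
\end{proof}

Applying Lemma~\ref{lem:matching} to each class of an edge coloring proves Theorem~\ref{thm:upper}(a).

\begin{example}
The matching \(\{0,3\},\{1,4\},\{2,5\}\) is a single queue.
Its paired order \(0,3,1,4,2,5\) is sorted by one label bit.
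Under the same numbering, \(\{0,5\},\{1,4\},\{2,3\}\) needs three queues.
\end{example}

\subsection{Selecting the Matchings}

Even if \(\qn(G)\) is large, each individual matching may consist of few queues.
Define the \emph{type} of an edge \(\{i,i+\delta\}\), \(\delta>0\), as
\[\bigl(\delta,\ \lfloor i/\delta\rfloor\bmod 2\bigr).\]
There are fewer than \(2n\) types.
Edges of one type have equal length and so form a queue.
They are also disjoint, because \(\{i,i+\delta\}\) and \(\{i+\delta,i+2\delta\}\) differ in the second entry.

Splitting a graph at random before coloring its edges is a standard technique~\cite{karloff}.
Here, we assign entire types at random, so that each part consists of few queues on average.

\begin{lemma}\label{lem:bins}
Let \(q\ge10\) be an integer. Suppose all degrees of a graph are at most \(d\le n\), where
\begin{equation}\label{eq:threshold}
d^2\ge 5q^8\,n\ln(2n).
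\end{equation}
In expected polynomial time, one can find at most \((1+4/q)d\) edge-disjoint matchings whose execution takes \(O(d\log(qn/d))\) moves in total and whose removal leaves all degrees at most \(3d/q\).
\end{lemma}

\begin{proof}
Set \(K=\lceil d/q^3\rceil\) and \(L=q^3+q^2\).
Assign each type, with all its edges, to one of \(K\) \emph{bins}, uniformly and independently.
\emph{Keep} an edge if each of its endpoints has at most \(L\) edges in that bin, and \emph{defer} it otherwise.

\emph{Deferred edges.}
Fix an edge and one of its endpoints.
The edges at this endpoint have distinct types.
The number of other such edges in the same bin is therefore binomial, with mean and variance at most \(q^3\).
By Chebyshev's inequality, it reaches \(L\) with probability at most \(q^3/q^4=1/q\).
Thus, the number \(X_v\) of deferred edges at a vertex \(v\) has expectation at most \(2d/q\).

Reassigning one type affects only two bins, and each bin holds between \(0\) and \(L\) kept edges at \(v\).
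So \(X_v\) changes by at most \(c=2L\le2.2q^3\).
McDiarmid's inequality~\cite{mcdiarmid} states that a function of \(N\) independent variables with this property exceeds its mean by \(\tau\) with probability at most \(\exp(-2\tau^2/(Nc^2))\).
With \(N\le2n\) and \(\tau=d/q\), this gives
\[\Pr[X_v>3d/q]\le\exp\Bigl(-\frac{d^2}{5q^8n}\Bigr)\le\frac1{2n}.\]
Hence, with probability at least \(1/2\), all vertices satisfy \(X_v\le3d/q\).
We resample until they do.

\emph{Kept edges.}
The kept edges of each bin split into \(L+1\) matchings by Vizing's theorem.
By~\eqref{eq:threshold}, \(d\ge q^4\), so \(K\le(1+1/q)d/q^3\).
Together with \(L+1\le(1+2/q)q^3\), this yields \(K(L+1)\le(1+4/q)d\).

If bin \(b\) received \(N_b\) types, each of its matchings is a union of \(N_b\) queues.
By Lemma~\ref{lem:matching} and the concavity of the logarithm, the number of moves is at most
\begin{multline*}
(L+1)\sum_{b=1}^K\bigl(8\log(N_b+1)+9\bigr)\\
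\le K(L+1)\bigl(8\log(1+2n/K)+9\bigr).
\end{multline*}
Since \(2n/K\le2q^3n/d\), this is \(O(d\log(qn/d))\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Let \(q=\lceil10/\varepsilon\rceil\) and \(d_j=(3/q)^j\Delta\).
Apply Lemma~\ref{lem:bins} to the remaining edges with \(d=d_0,d_1,\dots\), and stop at the first \(d_J\) that violates~\eqref{eq:threshold}.

If edges remain, then \(d_J\ge1\), and we split them into at most \(d_J+1\) matchings.
Each consists of fewer than \(2n\) queues and takes \(O(\log n)\) moves.
Since~\eqref{eq:threshold} fails,
\[(qn/d_J)^4\ge q^4n/d_J>\sqrt{n/(5\ln(2n))}.\]
Together with \(qn/d_J\ge10\), this shows \(\log n=O(\log(qn/d_J))\).
So the last round obeys the same bound on moves as the earlier ones.

Summing over all rounds gives
\[R\le\frac{1+4/q}{1-3/q}\,\Delta+1\le\Bigl(1+\frac{10}{q}\Bigr)\Delta+1\le(1+\varepsilon)\Delta+1.\]
Moreover, \(d_j\le0.3^j\Delta\) and \(\log(qn/d_j)\le(j+1)\log(qn/\Delta)\).
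The series \(\sum_j(j+1)\,0.3^j\) converges, so \(T=O(\Delta\log(qn/\Delta))\).
\end{proof}

\subsection{Optimality}

The row device uses the second dimension only to change zones.
Nevertheless, larger devices are not asymptotically better.
The proof extends the halving and counting arguments that~\cite{constantinides} gives for prescribed permutations.
By tracking only the relative order of the atoms, it becomes independent of the device.

\begin{theorem}\label{thm:lower}
The following holds for any number of sites, any arrangement of zones, and any number of AOD lines.
\begin{enumerate}
\item[(a)] Every schedule for \(G\) satisfies
\[S\ge\log_4\frac{\qn(G)}{(2H+1)^2}.\]
\item[(b)] Let \(n\) be sufficiently large and \(5\le\Delta<n\).
Let \(\mathcal G\) consist of all graphs, or of all bipartite graphs, on \(n\) labeled vertices with degrees at most \(\Delta\).
For all but a fraction \(2^{-n}\) of \(\mathcal G\), preparing the graph state on \(n\) atoms takes
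\[S=\Omega\Bigl(\Delta\log\frac{2n}{\Delta}\Bigr)\]
stages. This holds even if the beams may execute any CZ-gates and any single-qubit Clifford gates are allowed between stages.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)~Put two atoms in the same \emph{class} if their trap types agree in every stage.
There are at most \(2^{T+1}\) classes.
By C2, two atoms of one class never change their relative order in either coordinate.
Number the atoms by class, then by horizontal coordinate, and then by vertical coordinate.

Orient each gate arbitrarily.
Group the gates by their beam and by the classes and horizontal offsets of their first and second atoms.
Let \((u,w)\) and \((u',w')\) be two gates of one group.
They occupy different sites.
Since \(u\) and \(u'\) have the same class and horizontal offset, \(u\) precedes \(u'\) exactly if its site is lexicographically smaller.
The same holds for \(w\) and \(w'\).
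So \(u\) precedes \(u'\) exactly if \(w\) precedes \(w'\), and the two edges are not nested.
Each group is therefore a queue. With \(R\le4^{R-1}\),
\[\qn(G)\le R\,4^{T+1}(2H+1)^2\le(2H+1)^2\,4^{S}.\]

(b)~The \emph{order type} of a configuration is the pair of rankings, with ties, of all atoms by horizontal and by vertical coordinate.
There are at most \(n^{2n}\) initial order types.
Given the current one, the gates of a stage and the next order type are determined by the following choices.
\begin{itemize}
\item The single-qubit Clifford gates before the stage: \(24^n\) options.
\item The active atoms and, in each coordinate, the consecutive ranks that a site boundary separates: at most \(8^n\) options. This determines the CZ-gates.
\item The set \(M\) of atoms that are mobile afterwards: \(2^n\) options.
\item The new rankings: at most \(9^n\) options. By C2, the rankings within \(M\) and within its complement are preserved. It thus suffices to say for each new rank whether it contains atoms of \(M\), of the complement, or of both.
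\end{itemize}
The product is \(3456^n<2^{12n}\).
Shorter schedules can be padded with empty stages, and a final Clifford layer contributes \(24^n<2^{5n}\).
So at most \(n^{2n}2^{(12S+5)n}\) states are reachable from \(|+\rangle^{\otimes n}\) within \(S\) stages.
This is at most \(2^{-n}|\mathcal G|\) whenever
\begin{equation}\label{eq:count}
12S\le\tfrac1n\log|\mathcal G|-2\log n-6.
\end{equation}

It remains to bound the right-hand side.
Let \(\Delta'=\min\{\Delta,\lfloor n/4\rfloor\}\) and \(k=\lfloor n/(2\Delta')\rfloor\ge2\).
Form \(\Delta'\) left and \(\Delta'\) right blocks of \(k\) vertices, and join each left block to each right block by any perfect matching.
This shows \(|\mathcal G|\ge(k!)^{\Delta'^2}\).

If \(\Delta\le n^{1/10}\), Stirling's formula gives \(\frac1n\log|\mathcal G|\ge(0.45-o(1))\Delta\log n\), whereas \(2\log n\le0.4\,\Delta\log n\).
Otherwise, \(k!\ge k^{k/2}\) and \(k\ge n/(4\Delta')\) give \(\frac1n\log|\mathcal G|\ge(\Delta'/8)\log k\), which dominates \(\log n\).
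In both cases, the right-hand side of~\eqref{eq:count} is \(\Omega(\Delta\log(2n/\Delta))\).
\end{proof}

\begin{corollary}\label{cor:ratio}
Let \(S^*(G)\) be the minimum length over all devices, and fix \(\varepsilon\).
\begin{enumerate}
\item For every \(G\), Theorem~\ref{thm:upper}(b) is within a factor \(O(\log(2n/\Delta))\) of \(S^*(G)\). The factor is constant if \(\Delta=\Omega(n)\), and for almost all graphs in \(\mathcal G\).
\item For every planar graph, \(S^*(G)=\Theta(\Delta)\).
\item For graphs of bounded degree, \(S^*(G)=\Theta(1+\log\qn(G))\).
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from \(S^*\ge\Delta\) and Theorem~\ref{thm:lower}(b).
Planar graphs have queue number at most 49~\cite{planar}, so Theorem~\ref{thm:upper}(a) gives the second.
The third combines Theorems~\ref{thm:upper}(a) and~\ref{thm:lower}(a).
\end{proof}

\section{Evaluation}

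Asymptotic bounds do not settle small codes.
This section therefore returns to two benchmarks on which the solver of~\cite{stade} timed out and determines their exact optimum.
All results are derived by hand; no experiments were run.

\subsection{Setting}

We use the \emph{bottom storage} device of~\cite{stade} with unchanged parameters.
Its sites satisfy \(0\le x\le7\) and \(0\le y\le6\).
Rows \(0\) and \(1\) are storage, and the other rows form the entangling zone.
There are six AOD columns and six AOD rows, and \(H=V=2\).

For both 15-qubit codes, Stade et al.\ report 28 CZ-gates and a schedule with \(R=7\) and \(T=4\), after solving times of 22.5 and 28.6~hours.
They do not list the gates.
We take the graph \(G_{15}\), which by Example~\ref{ex:g15} results from every choice of pivots.

\subsection{Obtained Results}

\begin{theorem}\label{thm:fifteen}
On the bottom storage device, \(G_{15}\) has a schedule with \(R=7\) and \(T=3\).
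No schedule has fewer than ten stages, even if both zones and the AOD are enlarged arbitrarily.
\end{theorem}

\begin{table*}[t]
\caption{A Minimal Schedule for the 15-Qubit Hamming and Tetrahedral Codes}
\label{tab:schedule}
\centering\small
\begin{tabular}{rccll}
\toprule
Stage & Kind & \(y\) & Atoms from left to right (horizontal coordinate) & Partners of \(A,B,C,D\)\\
\midrule
1 & E & 2 & \(ac(2^+),\ C(3),\ bc(3^+),\ B(4),\ bd(4^+),\ D(5)\) & \(ac,\ bd,\ bc,\ ad\)\\
2 & E & 3 & \(ac(0),\ C(0^+),\ bc(1),\ B(1^+),\ bd(2),\ D(2^+)\) & \(ad,\ bc,\ ac,\ bd\)\\
3 & T & 1 & \(\ld acd(0),\ \ld abc(1),\ \ld bcd(2),\ \st ac(3),\ \st C(4),\ \st bc(5),\) & \\
  &   &   & \(\qquad B(5^+),\ \ld abd(6),\ \st bd(7),\ D(7^+)\) & \\
4 & E & 2 & \(acd(2^+),\ abc(4^+),\ bcd(5),\ B(5^+),\ abd(6),\ D(6^+)\) & \(acd,\ bcd,\ abc,\ abd\)\\
5 & T & 0 & \(\st acd(3),\ abc(3^+),\ \st bcd(4),\ B(4^+),\ abd(5^-),\) & \\
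  &   &   & \(\qquad\ld abcd(5),\ D(5^+),\ \ld cd(6)\) & \\
6 & E & 2 & \(abc(2^+),\ B(3),\ abd(3^+),\ abcd(4^+),\ D(5),\ cd(5^+)\) & \(abc,\ abd,\ abcd,\ cd\)\\
7 & E & 2 & \(abc(1),\ B(1^+),\ abd(2^+),\ abcd(3),\ D(3^+),\ cd(4^+)\) & \(abd,\ abc,\ cd,\ abcd\)\\
8 & T & 0 & \(\ld ab(0),\ \st abc(1),\ B(1^+),\ \st abd(2),\ abcd(2^+),\) & \\
  &   &   & \(\qquad\ld acd(3),\ D(3^+),\ \ld bcd(4),\ \st cd(5)\) & \\
9 & E & 2 & \(ab(2^+),\ B(3),\ abcd(3^+),\ acd(4^+),\ D(5),\ bcd(5^+)\) & \(ab,\ abcd,\ acd,\ bcd\)\\
10 & E & 2 & \(ab(1),\ B(1^+),\ abcd(2^+),\ acd(3),\ D(3^+),\ bcd(4^+)\) & \(abcd,\ ab,\ bcd,\ acd\)\\
\bottomrule
\end{tabular}\\[3pt]
\footnotesize E: execution stage\qquad T: transfer stage\qquad \(\ld\): loaded\qquad \(\st\): stored\qquad \(x^\pm\): site \(x\) with offset \(\pm1\)
\end{table*}

\begin{proof}[Proof of the upper bound]
Table~\ref{tab:schedule} gives the positions at the start of every stage.
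The listed atoms have the vertical coordinate \(y\) shown there. Three atoms are treated separately.
\begin{itemize}
\item \(A\) is static at \((2,2)\) throughout.
\item \(C\) has its own AOD row, at vertical coordinates \(2^+,3^+,2\) in stages 1--3. Afterwards, it is static at \((4,2)\).
\item \(ad\) is always mobile and shares the column of \(D\). Its row is at \(2^-\) in stage~1, at \(2\) in stage~2, and at \(0^-\) afterwards.
\end{itemize}
Initially, \(acd,abc,bcd,abd\) are static in row~1 at \(x=0,1,2,6\), and \(ab,abcd,cd\) are static in row~0 at \(x=0,5,6\).

Every stage uses six AOD columns and at most three AOD rows, and atoms are stored only at free site centers (C1).
Consecutive execution stages list the atoms in the same order.
In a transfer stage, deleting the loaded atoms gives the preceding list, and deleting the stored atoms gives the following one.
The AOD row of \(ad\) is always the lowest and that of \(C\) the highest (C2).
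Each execution stage has exactly four pairs in the entangling zone, in four different sites (C3).
Each transferred atom is alone in its column (C4).
Finally, the last column of the table shows every pivot meeting each of its seven neighbors once.
\end{proof}

For the lower bound, call a maximal run of consecutive execution stages a \emph{phase}.
Within a phase, trap types, static positions, and the order of the mobile atoms are fixed.
The obstacle to a shorter schedule is the cube graph on \(\{0,1\}^3\).

\begin{lemma}\label{lem:cube}
Three beams of one phase cannot execute three perfect matchings that partition the edges of the cube.
\end{lemma}

\begin{proof}
Suppose they do.
Number the AOD columns and rows that contain active atoms consecutively.
This places each active mobile atom at a fixed point of \(\mathbb Z^2\).
By C3:
\begin{enumerate}
\item[(i)] Mobile partners differ by at most one in each coordinate.
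\item[(ii)] If they differ in both, the other two corners of their unit square are empty, since an atom there would share their site.
\end{enumerate}
Two static atoms never share a site, so they are never adjacent in the cube.
Any three vertices include two at distance two.
The following cases are therefore exhaustive.

\emph{At most one atom is static.}
By (i) and (ii), edges between mobile atoms do not cross, and they meet at angles of at least \(90^\circ\).
Every 4-cycle of mobile atoms is thus a rectangle.
Take the vertex opposite the static atom, or any vertex if none is static.
Its three 4-cycles are mobile, so its three edges are pairwise perpendicular. This is impossible in the plane.

\emph{Two static atoms \(s,s'\) are at distance two.}
By symmetry between the atoms and between the two coordinates, assume \(x(s)<x(s')\).
In every beam, the partner of \(s\) then has a smaller column than the partner of \(s'\).
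Let the neighbors of \(s\) be \(u,v,w\) and those of \(s'\) be \(u,v,w'\).
The partner pairs \((u,v)\) and \((v,u)\) cannot both occur.
Up to exchanging \(u\) and \(v\), the pairs are hence \((w,u)\), \((u,v)\), and \((v,w')\).
So \(w\) and \(w'\) are at least three columns apart, and by (i) their two common neighbors are static as well.

Every beam thus matches the same four mobile atoms with the same four static atoms.
The \(x\)-value of the partner is a non-decreasing function of the column, and the multiset of these values is fixed.
So each mobile atom meets the same \(x\)-value in all beams, and likewise the same \(y\)-value.
It therefore always has the same partner, a contradiction.

\emph{Exactly two atoms \(s,s'\) are static, and they are opposite.}
Again assume \(x(s)<x(s')\).
The mobile atoms form a 6-cycle that alternates between the neighbors \(U\) of \(s\) and the neighbors \(U'\) of \(s'\).
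Summing over the three beams, the column indices of \(U'\) exceed those of \(U\) by at least three in total.
Apply (i) to each of the two perfect matchings of the 6-cycle.
It follows that every edge advances by exactly one column from \(U\) to \(U'\).
So \(U\) lies in one column and \(U'\) in the next.

The top and bottom atoms of \(U\) have a common neighbor in \(U'\).
Hence, \(U\) occupies three consecutive rows, and this neighbor lies in the middle one.
Its edge to the top atom is a diagonal of a square with the middle atom of \(U\) at a corner, contradicting (ii).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:fifteen}]
Within a phase, a static atom is active in all beams or in none.
Since storage lies only below the entangling zone, the active mobile atoms are those in the topmost AOD rows.
The active sets of a phase are therefore nested.

Every gate involves a pivot, so the largest of these sets contains at most four targets.
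Eleven targets thus require at least three phases, and \(T\ge2\).
Since \(R\ge7\), a schedule with at most nine stages has \(R=7\) and exactly three phases.

Then each beam executes four of the 28 gates, so the active set is constant within a phase.
Some phase has at least three beams.
Any three of them form a 3-regular bipartite graph on four pivots and four targets.
Such a graph is \(K_{4,4}\) minus a perfect matching, which is the cube.
This contradicts Lemma~\ref{lem:cube}.
\end{proof}

\subsection{Discussion}

\begin{table}[t]
\caption{Schedule Lengths}
\label{tab:comparison}
\centering
\begin{tabular}{lll}
\toprule
Input & Earlier methods & This work\\
\midrule
Hamming, bottom storage & \(\le11\)~\cite{stade} & exactly \(10\)\\
Tetrahedral, bottom storage & \(\le11\)~\cite{stade} & exactly \(10\)\\
Worst case, \(\Delta\ge5\) & \(O(\Delta\log n)\) & \(\Theta(\Delta\log(2n/\Delta))\)\\
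Any planar graph & \(O(\Delta\log n)\) & \(\Theta(\Delta)\)\\
Any bounded-degree graph & \(O(\log n)\) & \(\Theta(1+\log\qn(G))\)\\
\bottomrule
\end{tabular}\\[3pt]
\footnotesize Earlier asymptotic entries combine edge coloring~\cite{enola} with routing~\cite{xu}.
\end{table}

Table~\ref{tab:comparison} summarizes the results.
For the two 15-qubit codes, the solver's schedules are not minimal: one of their four transfer stages can be saved without adding a beam.

For general graphs with \(\Delta\le n^{1-\Omega(1)}\), our upper bound has the same order as the earlier one, and the new result is the matching lower bound.
For denser graphs, the upper bound improves as well.
At \(\Delta=\Theta(n)\), it saves a factor \(\Theta(\log n)\) in transfers while keeping the number of beams nearly minimal.
This regime includes the family of quantum Hamming codes, whose pivots have degree \((n-1)/2\).
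Simply executing one edge type per beam also takes only \(O(n)\) stages, but it may use up to \(2n\) beams regardless of \(\Delta\).
At \(\Delta=n/\log n\), Theorem~\ref{thm:upper}(b) beats both guarantees by a factor \(\Theta(\log n/\log\log n)\).

The results have limits.
The general construction needs \(n\) AOD columns, and its constants make it uncompetitive for the smallest codes.
As in the objective of~\cite{stade}, we count stages and not shuttling distances, and we do not claim fidelity values.
Theorem~\ref{thm:lower}(b) excludes auxiliary atoms and measurements.
Theorem~\ref{thm:fifteen} concerns the given gate set, so other encoding circuits~\cite{doherty,peham,surface} are not subject to its bound.
The 17-qubit benchmark and the double-sided layout of~\cite{stade} are not improved here.

\section{Conclusions}

Schedules for state preparation on zoned neutral atom architectures can be constructed without a solver and with proven guarantees.
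For \(\Delta\ge5\), the worst-case and typical length is \(\Theta(\Delta\log(2n/\Delta))\), and it is attained in expected polynomial time with a nearly minimal number of beams.
For bounded degree, the queue number determines the optimum of every input up to a constant factor.
For the 15-qubit Hamming and tetrahedral benchmarks with bottom storage, the optimum is exactly ten stages.

\end{document}
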